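\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\numberwithin{equation}{section}

\begin{document}

\title[Tangent deformations and dispersionless flows]{On tangent deformations and dispersionless flows of semisimple pencils of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bi-Hamiltonian deformations $\omega_2-\lambda\omega_1+\Lie_X\omega_1$ of a semisimple Poisson pencil of hydrodynamic type with $n$ components. For $n=1$, Arsie and Lorenzoni proved that the vector fields $X$ are tangent to the symplectic leaves of $\omega_1$ if and only if the pencil is exact, and they asked what happens for systems. We answer this question for analytic pencils, for every $n$ and to all orders. Tangency is governed by a St\"ackel form of the metric, and for $n\ge2$ exactness is neither necessary nor sufficient. The answer follows from a more general theorem: a flow $u^i_t=A^iu^i_x+O(\epsilon)$ of a hierarchy with central invariants $c_i$ is Miura equivalent to its dispersionless limit if and only if $c_i\,\p A^i/\p u^i=0$ for all $i$, and one transformation works for all such flows. The proof is constructive. For the Hopf pencil it gives an explicit recursion for a tangent $X$, at every order and for an arbitrary central invariant.
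\end{abstract}

\maketitle

\section{Introduction}

Many integrable evolutionary PDEs are perturbations
\begin{equation}\label{pde}
u^i_t=\sum_jV^i_j(u)u^j_x+\sum_{k\ge1}\epsilon^kF^i_k(u,u_x,u_{xx},\dots),\qquad i=1,\dots,n,
\end{equation}
of a quasilinear system. Two perturbations are identified if they differ by a Miura transformation, that is, by a formal change of dependent variables which is polynomial in the derivatives at each order in $\epsilon$. When the quasilinear system is bi-Hamiltonian with respect to a pencil $\omega_\lambda=\omega_2-\lambda\omega_1$ of hydrodynamic type, one can follow Dubrovin and Zhang \cite{DZ} and deform the pencil instead of the equations. Every deformation can be brought to the form
\begin{equation}\label{form}
P_\lambda=\omega_2-\lambda\omega_1+\Lie_X\omega_1,\qquad X=\sum_{k\ge1}\epsilon^kX_k .
\end{equation}

Arsie and Lorenzoni \cite{AL} proved that, for $n=1$, the vector fields $X$ are tangent to the symplectic leaves of $\omega_1$ if and only if $\omega_\lambda$ is exact. Extending \cite{L}, they also computed $X$ up to the order $\epsilon^8$ for the pencil of the Hopf equation. They left open the relation between tangency and exactness for systems. The theory has since advanced in several directions.

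- Deformations of semisimple pencils, which are classified by central invariants $c_i(u^i)$ \cite{LZ,DLZ}, exist to all orders. This was proved by Liu and Zhang \cite{LZ2} for the Hopf pencil and by Carlet, Posthuma and Shadrin \cite{CPS} in general, by computing bi-Hamiltonian cohomology.

- A deformation of an exact semisimple pencil is itself exact if and only if its central invariants are constant \cite{FL}. Normal forms for polynomial central invariants were found in \cite{AL2}.

- Yang and Zagier \cite{YZ} obtained scalar bi-Hamiltonian hierarchies with a functional parameter from KdV, by an exchange of space and time.

These works do not decide whether $X$ can be tangent to the leaves, and to our knowledge the question has remained open for every $n\ge2$. The aim of this paper is to settle it.

We start from the observation that $X$ preserves a Casimir $C$ of $\omega_1$ exactly when the flow generated by $C$ through the second bracket has no dispersive corrections. This leads to a wider problem: which flows of a bi-Hamiltonian hierarchy can be freed of dispersion by a Miura transformation? Every flow can be, if rational dependence on the derivatives is allowed \cite{DLZ}. For polynomial transformations there are obstructions, such as the Miura invariants of \cite{AL3}. We prove (Theorem \ref{flows}) that a flow with dispersionless limit $u^i_t=A^iu^i_x$, in canonical coordinates, is Miura trivial if and only if
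\begin{equation}\label{ld}
c_i\,\frac{\p A^i}{\p u^i}=0,\qquad i=1,\dots,n.
\end{equation}
The necessity of \eqref{ld} is elementary and is seen at the order $\epsilon^2$. The content of the theorem is that no other obstruction occurs at any order.

We then solve \eqref{ld} for the flows generated by the Casimirs. Let $f^i$ be the diagonal entries of the contravariant metric of $\omega_1$. We find (Theorem \ref{tangent}) that all the deformations \eqref{form} are tangent if and only if
\begin{equation}\label{st}
f^i=\frac{a(u^i)}{\prod_{k\ne i}(u^i-u^k)},\qquad a\ \text{a polynomial of degree}<n .
\end{equation}
For an arbitrary semisimple pencil we also determine which Miura classes contain a tangent deformation. The pencils \eqref{st} are well known: they are dispersionless limits of the Antonowicz--Fordy structures \cite{AF,FP}, see also \cite{BKM}. Such a pencil is exact only if $a$ is constant. For $n=1$ this is automatic, which explains the theorem of \cite{AL}.

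Our deformations are built by factorizing Miura transformations that depend on $\lambda$. The factorization is modelled on the dressing method \cite{ZS}. The idea of placing a copy of KdV at each point $\lambda=u^i$ is familiar from Givental's formula \cite{Gi} and from the loop equation of \cite{DZ}. The construction yields the existence theorem of \cite{CPS} along the way, but its purpose here is to control symmetries.

The paper is organized as follows. Section 2 fixes the notation and states the known results that we use. Section 3 develops the factorization. In Section 4 we apply it to the Hopf pencil and replace the eighth order computation of \cite{AL} with a recursion valid at all orders. Section 5 proves the criterion \eqref{ld}, and Section 6 classifies tangent deformations. Section 7 contains final comments. One computational lemma is proved in the Appendix.

\section{The bi-Hamiltonian setting}

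All functions are holomorphic and all statements are local. We work on a polydisc around a point $u_0$, which may be shrunk finitely many times. We write $\p=\p_x$ and $\p_i=\p/\p u^i$. Repeated indices are not summed.

\subsection{Pencils and Miura transformations}
Differential polynomials are graded by $\deg u^i_{(k)}=k$. A vector field $Y=(Y^i)$ acts on them as a derivation commuting with $\p$, and $Y'$ denotes its Fr\'echet derivative. A bivector is a skew-adjoint matrix differential operator $P$, and
\begin{equation}\label{lie}
\Lie_YP=Y(P)-Y'P-PY'^{*}.
\end{equation}
The variational derivative of a functional $K$ is denoted by $dK$.

A Miura transformation is an exponential $G=\exp Y$, where $Y=\sum_{k\ge1}\epsilon^kY_k$ and $\deg Y_k=k$. It acts on functions, functionals and multivectors as $\exp\Lie_Y$.

The \emph{symbol} $\sigma(P)$ of an operator is obtained by setting all the derivatives of $u$ to zero and replacing $\p$ with $\xi$. If $Y$ has positive degree, then $\sigma(Y(P))=0$. Hence \eqref{lie} gives
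\begin{equation}\label{symb}
\sigma(GP)=J(\xi)\,\sigma(P)\,J(-\xi)^T,\qquad J=\exp(-\sigma(Y')).
\end{equation}

Let $\omega_\lambda=\omega_2-\lambda\omega_1$ be a semisimple Poisson pencil of hydrodynamic type. In canonical coordinates its flat contravariant metric is
\[
g_\lambda^{ij}=(u^i-\lambda)f^i\delta^{ij},
\]
where $f^i$ and $u^i-u^j$ $(i\neq j)$ vanish nowhere. We put
\[
H_i=(f^i)^{-1/2},\qquad \Gamma_{ij}=\p_j\log H_i\quad(i\ne j).
\]
The pencil is \emph{exact} if $\Lie_Z\omega_2=\omega_1$ and $\Lie_Z\omega_1=0$ for some vector field $Z$. By \cite{FL} this is equivalent to
\begin{equation}\label{exact}
\sum_k\p_kf^i=0,\qquad i=1,\dots,n.
\end{equation}

A \emph{deformation} is a Poisson pencil $P_\lambda=P_2-\lambda P_1=\omega_\lambda+O(\epsilon)$ whose $\epsilon^k$-term has degree $k+1$, where $\deg\p=1$. Every deformation is Miura equivalent to one with $P_1=\omega_1$, and every deformation with $P_1=\omega_1$ has the form \eqref{form} with $\deg X_k=k$ \cite{G,DMS,DZ}.

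\subsection{Central invariants and flows}
Write $\sigma(P_\lambda)=\xi g_\lambda+\epsilon\xi^2\sigma_1+\epsilon^2\xi^3\sigma_2+\cdots$. The central invariants are
\begin{equation}\label{ci}
c_i=\frac1{3(f^i)^2}\Big(\sigma_2^{ii}+\sum_{k\ne i}\frac{(\sigma_1^{ki})^2}{f^k(u^k-u^i)}\Big)\Big|_{\lambda=u^i}.
\end{equation}
A \emph{flow} will mean a vector field $A$ with components $A^i(u)u^i_x$ such that
\begin{equation}\label{tsarev}
\p_jA^i=\Gamma_{ij}(A^j-A^i),\qquad i\ne j.
\end{equation}
The velocities $A^i$ need not be distinct. We use the following known results.

\begin{theorem}\label{known}
{\rm (a) \cite{LZ,DLZ}} Each $c_i$ depends only on $u^i$. Two deformations of $\omega_\lambda$ are Miura equivalent if and only if they have the same central invariants.

{\rm (b) \cite{T,DLZ}} The vector fields of degree one that preserve $\omega_1$ and $\omega_2$ are the flows. They are Hamiltonian for the bracket of each metric $g_\lambda$.

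{\rm (c) \cite{LZ,DLZ2}} A vector field of degree at least two that preserves $\omega_1$ and $\omega_2$ is zero.
\end{theorem}

Each flow $A$ extends to a vector field $A_\epsilon=A+O(\epsilon)$ preserving $P_\lambda$ \cite{DLZ2}, and these extensions form the deformed hierarchy. The extension is unique by (c). Thus $A_\epsilon$ is Miura equivalent to $A$ if and only if $A$ itself preserves a deformation equivalent to $P_\lambda$.

We record a consequence of \eqref{tsarev}. If $\p_iA^i=0$, then for $k\ne i$
\[
0=\p_i\p_kA^i=(\p_i\Gamma_{ik}-\Gamma_{ik}\Gamma_{ki})(A^k-A^i).
\]
Therefore
\begin{equation}\label{laplace}
\p_iA^i=0\ \text{ and }\ A^k\not\equiv A^i\quad\Longrightarrow\quad\p_i(\Gamma_{ik}/H_k)=0 .
\end{equation}

\section{A formalism with a spectral parameter}

Let $\cO$ be the ring of holomorphic functions of $u$. Put $z_i=u^i-\lambda$ and
\[
\cO_i=\cO((z_i)),\qquad\cO_i^+=\cO[[z_i]],\qquad\cO^-=\bigoplus_{i=1}^n\bigoplus_{k\ge1}\cO z_i^{-k}.
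\]
Derivatives are taken at fixed $\lambda$, so $\p_jz_i=\delta_{ij}$. An object with coefficients in $\cO_i^+$ is called \emph{regular}. Functions of $(u,\lambda)$ holomorphic near $(u_0,u_0^i)$ are regular, by Taylor expansion at $\lambda=u^i$. An example is $c_i(\lambda)=c_i(u^i-z_i)$, which is killed by every $\p_j$.

The space $\cO^-$ consists of the rational functions of $\lambda$ that vanish at infinity and have poles only at $u^1,\dots,u^n$. Laurent expansion embeds it diagonally in $\bigoplus_i\cO_i$, and taking principal parts gives
\begin{equation}\label{split}
\bigoplus_i\cO_i=\Big(\bigoplus_i\cO_i^+\Big)\oplus\cO^-.
\end{equation}
Both summands are closed under products, under the $\p_j$ and under multiplication by $\cO$.

Fix a set $\fa$ of flows. Let $\fg_i$, $\fg_i^+$, $\fg^-$ be the Lie algebras of vector fields $\sum_{k\ge1}\epsilon^{2k}Y_{2k}$, $\deg Y_{2k}=2k$, that commute with $\fa$ and have coefficients in $\cO_i$, $\cO_i^+$, $\cO^-$ respectively.

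\begin{proposition}\label{glue}
Let $G_i\in\exp\fg_i$, $i=1,\dots,n$. There are unique $G_i^+\in\exp\fg_i^+$ and $G^-=\exp Y^-\in\exp\fg^-$ such that $G_i=G_i^+G^-$ for all $i$. If every $G_i\omega_\lambda$ is regular, then
\[
P_\lambda:=G^-\omega_\lambda=\omega_\lambda+\Lie_X\omega_1,\qquad X=-\lim_{\lambda\to\infty}\lambda Y^-,
\]
is a deformation and $X$ commutes with $\fa$. Moreover $3(f^i)^2c_i$ is the coefficient of $\epsilon^2\xi^3$ in $\sigma(G_i\omega_\lambda)^{ii}$ at $\lambda=u^i$.
\end{proposition}

\begin{proof}
A flow does not depend on $\lambda$, so the commutator with it respects \eqref{split}. Hence $\bigoplus_i\fg_i=(\bigoplus_i\fg_i^+)\oplus\fg^-$. Suppose the logarithms of $G_i^+$ and $G^-$ are known below the order $\epsilon^{2k}$. The Baker--Campbell--Hausdorff formula then prescribes the sum of their $\epsilon^{2k}$-terms as an element of $\bigoplus_i\fg_i$, and this element splits uniquely. This proves the factorization.

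The bivector $P_\lambda$ is Poisson. The coefficients of $P_\lambda-\omega_\lambda$ are rational in $\lambda$. Since $Y^-=-\lambda^{-1}X+O(\lambda^{-2})$, this difference tends to $\Lie_X\omega_1$ at infinity. It has no pole at $\lambda=u^i$, because $P_\lambda=(G_i^+)^{-1}G_i\omega_\lambda$ is regular. So it is independent of $\lambda$ and equals $\Lie_X\omega_1$. The field $X$ commutes with $\fa$ because $Y^-$ does.

Finally, apply \eqref{symb} to $G_i\omega_\lambda=G_i^+P_\lambda$. Here $J=1+O(\epsilon^2)$ is regular, and the $i$-th row and column of $g_\lambda$ vanish at $\lambda=u^i$. So the $(i,i)$ entries of the two symbols agree at the order $\epsilon^2$ when $\lambda=u^i$. As $\sigma_1=0$, the last claim follows from \eqref{ci}.
\end{proof}

\section{The scalar case}

Let $\cB=\mathbb{Q}[w^{\pm1},w_x,w_{xx},\dots]$. For $Q\in\cB$ let $Y_Q$ be the vector field $w_t=\p Q$. These fields form a Lie algebra, since $[Y_Q,Y_R]=Y_{Y_Q(R)-Y_R(Q)}$. We first remove the central term from the Virasoro operator
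\[
\Pi_s=2w\p+w_x+s\p^3,
\]
at the cost of poles at $w=0$. The argument combines the Miura map with Moser's path method.

The Riccati equation $w=\frac12q^2+\kappa q_x$ has the formal solution $q=\sum_{m\ge0}\kappa^mq_m$, where
\[
q_0=\sqrt{2w},\qquad q_0q_m=-\p q_{m-1}-\frac12\sum_{l=1}^{m-1}q_lq_{m-l}.
\]
By induction $q_m$ has degree $m$ and lies in $q_0^{m-1}\cB$. Define $Q_s$ and $\phi=\sum_{k\ge1}s^k\phi_k$ in $\cB[[s]]$ by
\begin{equation}\label{phi}
Q_s=\frac12\sum_{k\ge0}(-s)^kq_{2k+1},\qquad\frac{\p\phi}{\p s}=Q_s[w-\p\phi],
\end{equation}
where square brackets denote substitution for $w$. The first terms are
\[
\phi_1=-\frac{w_x}{4w},\qquad\phi_2=\p\Big(\frac{w_{xx}}{32w^2}-\frac{3w_x^2}{64w^3}\Big).
\]

\begin{lemma}\label{vir}
There is a series $\Theta_s=\sum_{k\ge1}s^k\Theta^{(k)}$, with $\Theta^{(k)}\in\cB$ of degree $2k-1$, such that $G_s=\exp Y_{\Theta_s}$ satisfies $G_s\Pi_0=\Pi_s$ and $G_s^{-1}w=w-\p\phi$.
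\end{lemma}

\begin{proof}
Put $s=-\kappa^2$. Since $(q+\kappa\p)\,\p\,(q-\kappa\p)=\Pi_s$, the operator $\Pi_s$ equals $\p$ in the variable $q$. Hence the vector field $q_t=q/2$, that is, $w_t=w-\kappa q_x/2$, has Lie derivative $-\Pi_s$ on it. By \eqref{lie}, the vector field $w_t=w$ has Lie derivative $-\Pi_s-s\p^3$. Subtracting, keeping the part even in $\kappa$ and dividing by $s$, we get
\[
\Lie_{Y_{Q_s}}\Pi_s=\p^3=\frac{\p\Pi_s}{\p s}.
\]
Let $G_s$ solve $\p G_s/\p s=\Lie_{Y_{Q_s}}\circ G_s$ with $G_0=1$. Its logarithm is a series of iterated commutators of the coefficients of $Y_{Q_s}$, so it has the stated form. The series $G_s\Pi_0$ and $\Pi_s$ solve the same initial value problem, and so they coincide. Finally $\p(G_s^{-1}w)/\p s=-\p\,Q_s[G_s^{-1}w]$, and by \eqref{phi} the series $w-\p\phi$ solves the same equation.
\end{proof}

Consider now the Hopf pencil, with the parameter scaled so that $u$ is the canonical coordinate:
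\[
\omega_\lambda=2(u-\lambda)\p+u_x,\qquad\omega_1=2\p .
\]
For a Laurent series in $z=u-\lambda$, let $(\cdot)_-$ be its principal part and $\res$ the coefficient of $z^{-1}$. Both operations commute with $\p$.

\begin{theorem}\label{scalar}
Let $\gamma(u)$ be an arbitrary function. Define $W=u+O(\epsilon^2)$ and $F=\sum_{k\ge1}\epsilon^{2k}F_k$ by
\begin{equation}\label{rec}
\Phi(W)=\sum_{k\ge1}\big(2\epsilon^2\gamma(\lambda)\big)^k\phi_k[W-\lambda],\qquad W=u+\p\,\Phi(W)_-,\qquad F=2\res\Phi(W).
\end{equation}
Then $\omega_\lambda+\Lie_X\omega_1$, with $X=\frac12\p F$, is a deformation with central invariant $\gamma/6$. Each $F_k$ is a polynomial over $\mathbb{Q}$ in $\gamma,\gamma',\dots$ and $u_x,u_{xx},\dots$, and
\begin{equation}\label{lagr}
F_k=-\frac1{k!}\,\frac{d^{k-1}(\gamma^k)}{du^{k-1}}\;u_{(2k-1)}+\text{terms nonlinear in }u_x,u_{xx},\dots
\end{equation}
\end{theorem}

\begin{proof}
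Take $G=G_s$ from Lemma \ref{vir}, with $w=u-\lambda$ and $s=2\epsilon^2\gamma(\lambda)$. Then $G\omega_\lambda=\omega_\lambda+2\epsilon^2\gamma(\lambda)\p^3$ is regular. Proposition \ref{glue} gives a deformation $P_\lambda$ with $12c=2\gamma$.

Put $W=G^-u$. The coefficients of $W-u$ lie in $\cO^-$, while
\[
W-\p\Phi(W)=G^-G^{-1}u=(G^+)^{-1}u
\]
is regular. Taking principal parts gives the equation for $W$ in \eqref{rec}. Since $\Phi=O(\epsilon^2)$, this equation determines $W$ by iteration, and the polynomiality follows. At infinity $W=u-\lambda^{-1}X+O(\lambda^{-2})$, so $X=\res W=\frac12\p F$.

Let $a_k$ be the coefficient of $u_{(2k-1)}$ in $F_k$ and put $\tau=\epsilon^2\xi^2$. Then
\[
\sigma(P_\lambda)=2\xi\Big(u-\lambda-\sum_ka_k\tau^k\Big),\qquad\sigma(G\omega_\lambda)=2\xi\big(u-\lambda+\tau\gamma(\lambda)\big).
\]
By \eqref{symb} these differ by an invertible regular factor. Hence $\lambda_*=u-\sum_ka_k\tau^k$ solves $\lambda_*=u+\tau\gamma(\lambda_*)$, and \eqref{lagr} is the Lagrange inversion formula.
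\end{proof}

The Jacobi identity is polynomial in the derivatives of $\gamma$ at each order, so the theorem also holds for smooth $\gamma$. Two steps of \eqref{rec} give
\[
F_1=-\gamma u_x,\qquad F_2=-\p\Big(\gamma\gamma'u_{xx}+\frac18\big(7\gamma'^2+5\gamma\gamma''\big)u_x^2\Big).
\]
The function $\gamma$ is the parameter $c_2$ of \cite{AL}. The coefficients $c_4,t_0,r_0$ printed there are $-2$, $-1$, $-1$ times $\frac1{k!}(\gamma^k)^{(k-1)}$ for $k=2,3,4$, so they agree with \eqref{lagr} up to constant factors. As a check on our constants, $\gamma=u$ gives $\frac1{k!}(\gamma^k)^{(k-1)}=u$ for all $k$, as in the Camassa--Holm pencil.

\section{Dispersionless flows of deformed pencils}

We return to arbitrary $n$. Given functions $c_1(u^1),\dots,c_n(u^n)$, let $\fa(c)$ be the space of flows that satisfy \eqref{ld}.

\begin{theorem}\label{flows}
{\rm (i)} A flow that preserves a deformation with central invariants $c$ belongs to $\fa(c)$.

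{\rm (ii)} For every $c$ there is a deformation \eqref{form} with central invariants $c$ such that $[A,X]=0$ for all $A\in\fa(c)$.

Consequently, in the hierarchy of any deformation with central invariants $c$, the flow $A_\epsilon$ is Miura equivalent to $A$ if and only if $A\in\fa(c)$. A single Miura transformation removes the dispersion from all these flows.
\end{theorem}

To prove (ii) we need, near each point $\lambda=u^i$, a version of Lemma \ref{vir} that commutes with the flows having $\p_iA^i=0$. We apply that lemma in a Lagrangian coordinate $\int\rho\,dx$ common to these flows. The next lemma provides the density $\rho$. It is found in the same way as the geodesic defining functions of \cite{GL}.

\begin{lemma}\label{local}
Fix $i$. There are functions $w,t^1,\dots,t^{n-1},\rho$, holomorphic in $(u,\lambda)$ near $(u_0,u_0^i)$, with the following properties.

{\rm (a)} For each $\lambda$ the functions $(w,t)$ are coordinates, $w=2z_i/f^i+O(z_i^2)$, and
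\[
\omega_\lambda=(2w\p+w_x)\oplus\p\oplus\dots\oplus\p .
\]

{\rm (b)} The function $\rho$ does not vanish. With $\rho_w=\p\rho/\p w$ and $\rho_\alpha=\p\rho/\p t^\alpha$,
\begin{equation}\label{eik}
g_\lambda(d\rho,d\rho)=2w\rho_w^2+\sum_\alpha\rho_\alpha^2=2\rho\rho_w .
\end{equation}

{\rm (c)} Every flow with $\p_iA^i=0$ satisfies $A(\rho)=\p(A^i\rho)$, and $A=\omega_\lambda dh$ for a holomorphic function $h$ with $h_w=A^i$.
\end{lemma}

\begin{proof}
Put $z=z_i=\zeta^2$. The covariant metric becomes
\[
4H_i^2\,d\zeta^2+\sum_{j\ne i}H_j^2z_j^{-1}(du^j)^2.
\]
It is flat, holomorphic and nondegenerate at $\zeta=0$, and invariant under $\zeta\mapsto-\zeta$. Let $p,t^\alpha$ be the flat coordinates that vanish at the point $\zeta=0$, $u^j=u^j_0$ $(j\neq i)$ and have there the differentials $2H_id\zeta$ and $H_jz_j^{-1/2}du^j$. They are orthonormal and holomorphic in $\lambda$. By uniqueness, $p$ is odd in $\zeta$ and the $t^\alpha$ are even. Since $dp$ has length one, $p=2H_i\zeta+O(\zeta^3)$. Now (a) holds with $w=p^2/2$.

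Let $T$ be the set of indices $k$ such that $A^k\not\equiv A^i$ for some flow with $\p_iA^i=0$. Let $S\ni i$ be its complement. Call a function $\psi$ a \emph{density} if $\psi/H_i$ does not depend on the $u^k$ with $k\in T$. For a flow with $\p_iA^i=0$, \eqref{tsarev} gives
\begin{equation}\label{dens}
A(\psi)-\p(A^i\psi)=\sum_{k\in T}(A^k-A^i)(\p_k\psi-\Gamma_{ik}\psi)u^k_x,
\end{equation}
and this vanishes if $\psi$ is a density.

For $j\in S$ and $k\in T$, comparing \eqref{tsarev} for $A^j$ and $A^i$ gives $\Gamma_{jk}=\Gamma_{ik}$. So $H_j$ is a density for $j\in S$. The function $p$ is a density too. Indeed, being a flat coordinate, it satisfies $\p_i\p_kp=\Gamma_{ik}\p_ip+\Gamma_{ki}\p_kp$. Together with \eqref{laplace} this gives
\[
\p_i\Big(\frac{\p_kp-\Gamma_{ik}p}{H_k}\Big)=0,\qquad k\in T.
\]
The function in parentheses is thus independent of $\zeta$. It is also odd in $\zeta$, so it is zero.

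It follows that, for $j\in S$, the holomorphic function $\mu_j=p^2f^j/z$ depends only on $\lambda$ and the $u^l$ with $l\in S$. Moreover $\mu_i=4+O(z)$. We look for $\rho=p/(\zeta e^\theta)$, where $\theta$ depends on the same variables. Any such $\rho$ is a nonvanishing density, holomorphic in $(u,\lambda)$. Since $\p\rho/\p p=p\rho_w$, equation \eqref{eik} says that $p\,d\log(p/\rho)$ has length one. In the coordinates $u$, after division by $z$, this reads
\[
\mu_i\big(\p_i\theta+z(\p_i\theta)^2\big)+\sum_{j\in S\setminus\{i\}}\mu_jz_j(\p_j\theta)^2=\frac{4-\mu_i}{4z}.
\]
The right hand side is holomorphic, and the equation can be solved for $\p_i\theta$ near $z=0$. The Cauchy--Kovalevskaya theorem gives a solution with $\theta|_{z=0}=0$. This proves (b) and, by \eqref{dens}, the first part of (c).

A flow is holomorphic and Hamiltonian in the flat coordinates $(p,t)$, and it is invariant under $p\mapsto-p$. So its Hamiltonian density $h$ can be taken even in $p$. Then $\p(ph_w)=A(p)=\p(A^ip)$ by \eqref{dens}. The constant $p(h_w-A^i)$ vanishes at $p=0$, so $h_w=A^i$.
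\end{proof}

We keep the notation of Lemma \ref{local} and write $\omega=\omega_\lambda$, $e=\p/\p w$ and $D=\rho^{-1}\p$. Let $L$ be the first order operator that sends a differential polynomial $R$ to the vector field
\begin{equation}\label{L}
L_R=\rho R_x\,e-\omega(R\,d\rho)=R_xN-R\,\omega(d\rho),\qquad N=\rho e-g_\lambda(d\rho,\cdot).
\end{equation}
For $Q\in\cB$, let $\hat Q$ be obtained by replacing each $w_{(k)}$ with $D^k(w/\rho^2)$. For an operator $M=\sum_kM_k\p^k\in\cB[\p]$ put
\[
\hat M=\sum_k\hat M_kD^k,\qquad\langle M\rangle=L\circ\hat M\rho^{-1}\circ L^*.
\]
Finally, let $Q\mapsto m_Q$ be the derivation $\cB\to\cB[\p]$ defined by $m_w=-2w$ and $m_{w_{(k+1)}}=\p\circ m_{w_{(k)}}-w_{(k+1)}$.

\begin{lemma}\label{transfer}
For $Q\in\cB$ and skew-adjoint $M\in\cB[\p]$,
\begin{align}
\Lie_{L_{\hat Q}}\omega&=\langle m_Q^*-m_Q\rangle,\label{ta}\\
\Lie_{L_{\hat Q}}\langle M\rangle&=\langle Y_Q(M)-Q'\p M+M\p Q'^*\rangle.\label{tb}
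\end{align}
\end{lemma}

\begin{proof}
See the Appendix. Only the form of $\omega$ and equation \eqref{eik} are used.
\end{proof}

\begin{lemma}\label{commute}
If $A$ is a flow with $\p_iA^i=0$, then $[A,L_{\hat Q}]=0$ for all $Q\in\cB$.
\end{lemma}

\begin{proof}
Put $a=A^i$. By Lemma \ref{local}(c), $A(\rho)=\p(a\rho)$ and $A(w)=2wa_x+aw_x$. Hence the derivation $A-a\p$ kills $w/\rho^2$ and commutes with $D$, so $A(\hat Q)=a\hat Q_x$. The function $r=\rho\hat Q_x$ then satisfies $A(r)=2ra_x+ar_x$. Linearizing $A=\omega\,dh$ gives $A'(re)=(2ra_x+ar_x)e+\omega(r\,da)$. Therefore
\[
[A,re]=A(r)e-A'(re)=-\omega(r\,da).
\]
On the other hand,
\[
\Lie_A\int\hat Q\,\delta\rho\,dx=\int\big(a\hat Q_x\,\delta\rho-\hat Q_x\,\delta(a\rho)\big)dx=-\int r\,\delta a\,dx .
\]
As $A$ preserves $\omega$, this gives $[A,\omega(\hat Q\,d\rho)]=-\omega(r\,da)$. The two contributions cancel in \eqref{L}.
\end{proof}

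\begin{proof}[Proof of Theorem \ref{flows}]
(i) Suppose that $\Lie_AP_\lambda=0$ and $\p_iA^i\not\equiv0$. Then $A^j\not\equiv A^i$ for $j\ne i$, since otherwise $\p_iA^i=\p_iA^j=0$ by \eqref{tsarev}. We use \eqref{lie} with $(A')^j_k=\delta^j_kA^j\p+u^j_x\p_kA^j$ and write $\sigma=\sigma(P_\lambda)$.

The terms free of derivatives of $u$ give $(A^i-A^j)\sigma^{ij}=(A^i-A^j)\sigma^{ji}=0$. So $\sigma^{ij}=\sigma^{ji}=0$ for $j\ne i$. The terms of the $(i,i)$ entry whose coefficients have degree one then give
\[
A(\sigma^{ii})-A^i\,\p(\sigma^{ii})+\p(A^i)\,\frac{\p(\xi\sigma^{ii})}{\p\xi}-2u^i_x\,\p_iA^i\,\sigma^{ii}=0.
\]
The coefficient of $u^i_x$ is $\p_iA^i\,(\xi\,\p\sigma^{ii}/\p\xi-\sigma^{ii})$. Hence $\sigma^{ii}$ is linear in $\xi$, and $c_i=0$ by \eqref{ci}.

(ii) We apply Proposition \ref{glue} with $\fa=\fa(c)$. If $c_i\equiv0$, put $G_i=1$. Otherwise every $A\in\fa(c)$ has $\p_iA^i=0$, and we put
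\[
G_i=\exp L_{\hat\Theta_s},\qquad s=12\epsilon^2c_i(\lambda),
\]
with $\Theta_s$ from Lemma \ref{vir}. The coefficients of $L_{\hat\Theta_s}$ lie in $\cO_i$, because $w$ is $z_i$ times a unit. By Lemma \ref{commute}, $G_i\in\exp\fg_i$.

By Lemma \ref{transfer}, $G_i\omega=\omega+\langle M_s\rangle$ for a series $M_s\in\cB[\p][[s]]$ that is computed from $\Theta_s$ alone. It is therefore the same series for every $n$ and every solution $\rho$ of \eqref{eik}. For $n=1$ and $\rho=1$ we have $L=\p$ and $\langle M\rangle=-\p M\p$, so Lemma \ref{vir} forces $M_s=-s\p$. Thus, in general,
\begin{equation}\label{model}
G_i\omega_\lambda=\omega_\lambda-12\epsilon^2c_i(\lambda)\,L\circ\rho^{-1}\p\,\rho^{-1}\circ L^* ,
\end{equation}
which is regular.

The symbol of \eqref{model} is $\xi g_\lambda+12\epsilon^2\xi^3c_i(\lambda)\rho^{-2}N\otimes N$. At $z_i=0$ we have $N(w)=\rho$, so $N(u^i)=\rho f^i/2$ by Lemma \ref{local}(a). The coefficient of $\epsilon^2\xi^3$ in the $(i,i)$ entry at $\lambda=u^i$ is therefore $3(f^i)^2c_i(u^i)$. Proposition \ref{glue} now gives the required deformation.

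This deformation is preserved by every $A\in\fa(c)$. The last assertions of the theorem follow from this, from (i) and from Theorem \ref{known}(a),(c).
\end{proof}

\noindent{\bf Example.} The Born--Infeld system $u^1_t=u^2u^1_x$, $u^2_t=u^1u^2_x$, whose Hamiltonian structures were studied in \cite{BI}, is a flow of the pencil $f^1=-f^2=(u^1-u^2)^2$. It satisfies \eqref{ld} for all $c_1,c_2$. Hence every Miura class of deformations of this pencil contains a bi-Hamiltonian structure of the unperturbed system.

\section{Tangent deformations in the case of systems}

The Casimirs of $\omega_1$ are the functionals $C=\int v\,dx$, where $v$ is a flat coordinate of the first metric $g_1$. No nonzero functional $K$ of positive degree is a Casimir: in flat coordinates $\omega_1dK=0$ forces $dK$ to be constant, hence zero. Following \cite{AL}, we call the deformation \eqref{form} \emph{tangent} if $X(C)=0$ for all Casimirs $C$. Equivalently, the components of $X$ in flat coordinates are total derivatives.

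The vector field $A_C=\omega_2dC=\omega_\lambda dC$ preserves every $\omega_\lambda$, so it is a flow.

\begin{lemma}\label{cas}
For a deformation \eqref{form} and a Casimir $C$ the following are equivalent: {\rm (1)} $X(C)=0$; {\rm (2)} $P_2dC=A_C$; {\rm (3)} $A_C$ preserves $P_\lambda$.
\end{lemma}

\begin{proof}
Applying $\Lie_X$ to $\omega_1dC=0$ gives $P_2dC=A_C-\omega_1d(X(C))$. All the terms of $X(C)$ have positive degree, so (1) and (2) are equivalent. The field $P_2dC=P_\lambda dC$ preserves $P_\lambda$, so (2) implies (3). If (3) holds, a leading term of $P_2dC-A_C$ would have degree at least two and would preserve $\omega_1$ and $\omega_2$. Theorem \ref{known}(c) then gives (2).
\end{proof}

By Theorem \ref{flows}, the Casimirs preserved by $X$ satisfy $A_C\in\fa(c)$, and each Miura class has a representative that preserves all such Casimirs. It remains to decide when $\p_iA^i_C=0$ for every $C$.

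\begin{definition}
A nonempty set $S\subset\{1,\dots,n\}$ is a \emph{St\"ackel block} if there is a polynomial $a$ with constant coefficients, of degree less than $|S|$, such that
\begin{equation}\label{block}
f^j=\frac{a(u^j)}{\prod_{k\in S\setminus\{j\}}(u^j-u^k)}\qquad\text{for all }j\in S.
\end{equation}
\end{definition}

We use flat coordinates of $g_1$ to regard tangent vectors as elements of a fixed vector space. The orthonormal frame $e_i=H_i^{-1}\p/\p u^i$ satisfies
\begin{equation}\label{frame}
\p_ie_k=\beta_{ki}e_i\quad(k\ne i),\qquad\p_ie_i=-\sum_{k\ne i}\beta_{ki}e_k,\qquad\beta_{ki}=\frac{\p_kH_i}{H_k}.
\end{equation}
The velocities of $A_C$ are the eigenvalues of the Hessian of $v$ in the second metric, whose Lam\'e coefficients are $H_k/\sqrt{u^k}$. With $\psi_k=dv(e_k)$ they are
\[
A_C^i=H_i^{-1}\Big(\frac12\psi_i+u^i\p_i\psi_i+\sum_{k\ne i}u^k\beta_{ki}\psi_k\Big).
\]
By \eqref{frame} this can be written as
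\begin{equation}\label{b}
A^i_C=dv(b_i),\qquad b_i=\frac{e_i}{2H_i}+\sum_{k\ne i}(u^k-u^i)\frac{\Gamma_{ik}}{H_k}\,e_k .
\end{equation}
In particular the vectors $b_i$ satisfy \eqref{tsarev}.

\begin{lemma}\label{geom}
One has $\p_ib_i=0$ if and only if $i$ belongs to a St\"ackel block $S$. In that case $b_i$ is constant and equals $\frac12\sum_{k\in S}e_k/H_k$.
\end{lemma}

\begin{proof}
Suppose $\p_ib_i=0$. For $k\ne i$, the $e_k$-component of this equation is
\[
(u^k-u^i)\,\p_i\Big(\frac{\Gamma_{ik}}{H_k}\Big)=\frac32\,\frac{\Gamma_{ik}}{H_k}.
\]
If $b_k\not\equiv b_i$, the left hand side vanishes by \eqref{laplace}, so $\Gamma_{ik}=0$. Thus $\p_kb_i=\Gamma_{ik}(b_k-b_i)=0$ for every $k\ne i$, and $b_i$ is a constant vector $b$.

Let $S=\{j:b_j\equiv b\}$. The same argument applies to each $j\in S$, and gives $\Gamma_{jk}=0$ for $k\notin S$. For distinct $j,k\in S$, the $e_k$-component of $b_j=b_k$ gives $(u^k-u^j)\Gamma_{jk}=\frac12$. Hence
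\[
f^j=\frac{a_j(u^j)}{\prod_{k\in S\setminus\{j\}}(u^j-u^k)}\quad(j\in S),\qquad b=\frac12\sum_{k\in S}\frac{e_k}{H_k},
\]
for some functions $a_j$ of one variable. Since $b$ is constant, so is $4g_1(b,b)=\sum_{k\in S}f^k$. Call this constant $\nu$. Solving for $a_j$, with all indices in $S$, we find
\[
a_j(u^j)=\nu\prod_{k\ne j}(u^j-u^k)+\sum_{k\ne j}a_k(u^k)\prod_{l\ne j,k}\frac{u^j-u^l}{u^k-u^l}.
\]
So $a_j$ is a polynomial of degree less than $|S|$, and its value at $u^k$ is $a_k(u^k)$. All the $a_j$ therefore coincide, and $S$ is a St\"ackel block.

Conversely, \eqref{block} and \eqref{b} give $b_j=\frac12\sum_{k\in S}e_k/H_k$ for all $j\in S$. If $S$ contains $i$ and some $j\ne i$, then $\p_ib_i=\p_ib_j=0$ by \eqref{tsarev}. If $S=\{i\}$, then $H_i$ is constant and $\p_ie_i=0$ by \eqref{frame}.
\end{proof}

The vector $b_i$ determines the block containing $i$, so distinct blocks are disjoint.

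\begin{theorem}\label{tangent}
Let $\omega_\lambda$ be a semisimple pencil with $n$ components.

{\rm (i)} A deformation is Miura equivalent to a tangent one if and only if every index $i$ with $c_i\not\equiv0$ belongs to a St\"ackel block. In particular, if no $c_i$ vanishes identically, this happens if and only if $\omega_\lambda$ is a direct sum of pencils of the form \eqref{st}.

{\rm (ii)} All the deformations \eqref{form} are tangent if and only if $\omega_\lambda$ has the form \eqref{st}.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{cas}, Theorem \ref{flows} and Theorem \ref{known}(a), a tangent representative exists if and only if $A_C\in\fa(c)$ for all $C$. By \eqref{b} this means $c_i\,\p_ib_i=0$ for all $i$. Now apply Lemma \ref{geom}.

(ii) Assume \eqref{st}. By Lemma \ref{geom}, each $A_C$ is a constant multiple of the translation $u_t=u_x$, and so it is fixed by every Miura transformation. By (i), any deformation \eqref{form} equals $G\tilde P_\lambda$ with $\tilde P_\lambda$ tangent. Then $G\omega_1=\omega_1$, so $GC-C$ is a Casimir whose terms have positive degree. Hence $GC=C$, and
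\[
P_2dC=G(\tilde P_2dC)=GA_C=A_C.
\]
By Lemma \ref{cas}, $P_\lambda$ is tangent.

Conversely, assume that all the deformations \eqref{form} are tangent. Taking one with $c_1=\dots=c_n=1$, we see from (i) that every index lies in a block. For $i\ne j$ put $K=\int u^iu^j_x\,dx$ and $G=\exp(\epsilon^2\omega_1dK)$. This transformation fixes $\omega_1$ and its Casimirs. So $G\omega_\lambda$ has the form \eqref{form}, and its tangency means that $GA_C=A_C$ for all $C$. At the order $\epsilon^2$ this gives
\[
0=A_C(K)=\int(A^i_C-A^j_C)\,u^i_xu^j_x\,dx .
\]
Hence $b_i=b_j$ for all $i,j$, and there is only one block.
\end{proof}

For $n=1$, both \eqref{st} and \eqref{exact} say that $f$ is constant, and we recover the theorem of \cite{AL}. For $n\ge2$ the two conditions are independent.

\medskip
\noindent{\bf Tangent but not exact.} The metric \eqref{st} is flat whenever $\deg a\le n$ \cite{FP,BKM}, so every nonzero $a$ with $\deg a<n$ defines a pencil. It satisfies $\sum_k\p_kf^i=a'(u^i)/\prod_{k\ne i}(u^i-u^k)$. If $1\le\deg a<n$, all its deformations are tangent, but it is not exact.

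\medskip
\noindent{\bf Exact but not tangent.} The pencils $f^1=-f^2=(u^1-u^2)^d$ of two-dimensional Frobenius manifolds are exact. They contain a block only for $d=0$ and $d=-1$, the latter being the AKNS case. For all other $d$, including the Toda case $d=1$, no nontrivial deformation is tangent. Direct sums with Hopf pencils give exact pencils with non-tangent deformations for every $n\geq2$.

\medskip
\noindent{\bf A block that does not split off.} Take
\[
f^1=-f^2=(u^1-u^2)^{-1},\qquad f^3=(u^1+u^2-2u^3)^{-2}.
\]
By Lemma \ref{geom} with $a(u)=u-\lambda$, the function $u^1+u^2$ is a flat coordinate of the $(u^1,u^2)$-part of $g_\lambda$. So $H_3$ has zero Hessian on that part, and $g_\lambda$ is flat. The pencil is exact and its only block is $\{1,2\}$. A deformation has a tangent representative if and only if $c_3=0$.

\section{Conclusions}

The deformations of a semisimple pencil are all tangent exactly when every Casimir of $\omega_1$ generates, through $\omega_2$, a constant multiple of the translation in $x$. This property selects the pencils \eqref{st}, and it coincides with exactness only when $n=1$. More generally, condition \eqref{ld}, which is visible at the second order, decides at all orders whether a flow of a semisimple bi-Hamiltonian hierarchy is Miura trivial.

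Our results for systems are local and assume analyticity. We used this assumption to solve \eqref{eik}, and to ensure that two velocities either coincide identically or differ on a dense set. We have not treated smooth systems or pencils that are not semisimple. In the second case the points $\lambda=u^i$ collide, and a different local model would have to replace \eqref{model}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{transfer}]
Below $R$ and $\tilde R$ are arbitrary differential polynomials, possibly with poles at $w=0$.

\emph{Step 1: derivatives at fixed Lagrangian coordinate.} By \eqref{L},
\[
L_R(t^\alpha)=-\p(R\rho_\alpha),\qquad L_R(w)=\rho R_x-2w\,\p(R\rho_w)-w_xR\rho_w .
\]
The vector field $\omega(d\rho)$ sends $\rho$ to $\frac12\p\,g_\lambda(d\rho,d\rho)$. So \eqref{eik} gives $L_R(\rho)=-\p(R\rho\rho_w)$. Define the derivation $\nabla_R=L_R+R\rho_w\p$. These formulas yield
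\begin{equation}\label{nabla}
\nabla_R\rho=-\rho\,\p(R\rho_w),\qquad[\nabla_R,D]=0,\qquad\nabla_R\hat w=DR,
\end{equation}
where $\hat w=w/\rho^2$. Consequently $\nabla_R\hat Q=\widehat{Q'}DR$ and $[\nabla_{\hat Q},\hat M]=\widehat{Y_Q(M)}$.

\emph{Step 2: commutators.} We claim that
\begin{equation}\label{comm}
[L_R,L_{\tilde R}]=L_K,\qquad K=\nabla_R\tilde R-\nabla_{\tilde R}R.
\end{equation}
Put $\Delta=R\tilde R_x-\tilde RR_x$, so that $K=L_R(\tilde R)-L_{\tilde R}(R)+\rho_w\Delta$. For a function $\psi(w,t)$, \eqref{L} gives
\[
\tilde R\,L_R(\psi)-R\,L_{\tilde R}(\psi)=\tilde R\,\nabla_R\psi-R\,\nabla_{\tilde R}\psi=-\Delta\,N(\psi).
\]
Differentiating \eqref{eik} with respect to $t^\alpha$ and $w$ gives
\[
N(\rho_\alpha)=-\rho_\alpha\rho_w,\qquad N(\rho_w)=0.
\]
The first identity implies $[L_R,L_{\tilde R}](t^\alpha)=-\p(K\rho_\alpha)=L_K(t^\alpha)$. The second implies
\[
[\nabla_R,\nabla_{\tilde R}]=[L_R,L_{\tilde R}]+K\rho_w\p .
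\]
By \eqref{nabla}, the left hand side sends $\hat w$ to $DK=\nabla_K\hat w$. So the two sides of \eqref{comm} also agree on $\hat w$. As $(\hat w,t)$ are coordinates near $w=0$, \eqref{comm} follows.

\emph{Step 3: proof of \eqref{tb}.} Put $Y=L_{\hat Q}$ and $\eta=\hat Q\rho_w$. By \eqref{comm},
\[
\big(Y(L)-Y'L\big)R=[Y,L_R]-L_{Y(R)}=L_{ER},\qquad E=\eta\p-\widehat{Q'}D.
\]
For $B=\hat M\rho^{-1}$, \eqref{lie} then gives
\[
\Lie_Y(LBL^*)=L\big(Y(B)+EB+BE^*\big)L^*.
\]
By \eqref{nabla},
\[
Y(B)+\eta\p\circ B-B\circ\p\circ\eta=[\nabla_{\hat Q},B]-B\eta_x=\widehat{Y_Q(M)}\,\rho^{-1}.
\]
Every $U\in\cB[\p]$ satisfies $(\hat U)^*=\rho\,\widehat{U^*}\rho^{-1}$. So the remaining terms equal $\big(-\widehat{Q'}D\hat M+\hat MD\,\widehat{Q'^*}\big)\rho^{-1}$, and \eqref{tb} follows.

\emph{Step 4: proof of \eqref{ta}.} Taking the adjoint of \eqref{L} we get
\begin{equation}\label{adj}
\rho'\circ\omega=L^*+\p\circ\rho\,e^T .
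\end{equation}
Let $\chi$ be a covector, and put $Z=\omega\chi$, $\chi_w=e^T\chi$ and $y=\rho^{-1}L^*\chi$. Then
\[
Z(w)=2w\,\p\chi_w+w_x\chi_w,\qquad Z(\rho)=\p(\rho\chi_w)+\rho y.
\]
So the derivation $Z-\chi_w\p$ sends $\hat w$ to $-2\hat wy$, and its commutator with $D$ is $-yD$. By the definition of $m_Q$, it sends $\hat Q$ to $\hat m_Q(y)$. In other words,
\begin{equation}\label{Qw}
(\hat Q)'\circ\omega=\hat Q_x\,e^T+\hat m_Q\,\rho^{-1}L^*,
\end{equation}
where $(\hat Q)'$ is the Fr\'echet derivative with respect to $(w,t)$.

Next let $r(x)$ be a function that does not depend on the fields. The vector field $\omega(r\,d\rho)$ is Hamiltonian, with Hamiltonian $\int r\rho\,dx$, so it preserves $\omega$. By \eqref{lie} and \eqref{adj},
\begin{align*}
\Lie_{L_r}\omega=\Lie_{\rho r_xe}\,\omega
&=e\big(2\rho r_x\p+(\rho r_x)_x-r_x\p\circ\rho-\rho\,\p\circ r_x\big)e^T+L\circ r_xe^T-e\,r_xL^*\\
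&=L\circ r_xe^T-e\,r_xL^* .
\end{align*}
This is an identity in $r$ and its derivatives, so we may substitute $r=\hat Q$. The dependence of $\hat Q$ on the fields adds $L\circ(\hat Q)'$ to the Fr\'echet derivative of $L_r$. Hence
\[
\Lie_{L_{\hat Q}}\omega=L\circ\hat Q_xe^T-e\,\hat Q_xL^*-L\circ(\hat Q)'\omega+\big((\hat Q)'\omega\big)^*L^* .
\]
On inserting \eqref{Qw}, the terms containing $\hat Q_x$ cancel and \eqref{ta} remains.
\end{proof}

\end{document}
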